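# Interpolation formulas for the index hypergeometric transform and for the Fourier transform on hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

*We construct an interpolation formula of Radchenko–Viazovska type for the index hypergeometric (Jacobi) transform with arbitrary parameters $b,c>0$. It recovers a function from a discrete set of its values and a discrete set of values of its transform. The nodes have critical density, and the interpolating functions are biorthogonal to them. The same nodes serve for non-radial functions on every noncompact symmetric space of rank 1: a function is recovered from its restrictions to a sequence of spheres and from its Helgason transform at a sequence of frequencies. No modular forms are used. The main tool is an analogue of Sturm's inequality for a difference operator in the imaginary direction.*

**0.1. The index transform and Fourier interpolation.** Let $b,c>0$. Put
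$$\rho(x)=x^{b+c-1}(1+x)^{b-c},\qquad p(x)=x(1+x),\qquad \phi_s(x)={}_2F_1(b+is,b-is;b+c;-x).$$
The index hypergeometric transform is
$$\widehat f(s)=\frac1{\Gamma(b+c)}\int_0^\infty f\,\phi_s\,\rho\,dx .$$
It turns the operator $Df=\rho^{-1}(p\rho f')'+b^2f$ into multiplication by $-s^2$. For special $b,c$ it is the spherical transform of a hyperbolic space. Neretin [Ner] used it to carry parts of harmonic analysis over to arbitrary $b,c$. In §2 of that paper, multiplication by $x$ is shown to become a difference operator with the shifts $s\mapsto s\pm i$ (a case of a theorem of Cherednik [Che]). This fact is our starting point.

Radchenko and Viazovska [RV] found that an even Schwartz function on the line can be recovered from the values of itself and of its Fourier transform at the points $\sqrt n$. Formulas of this kind led to the universal optimality theorem [CKMRV]. Stoller [Sto] obtained interpolation from spheres in $\mathbb R^d$. Bondarenko, Radchenko and Seip [BRS] obtained a formula whose nodes are logarithms of integers and zeros of $\zeta$. All these works rest on modular forms.

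Kulikov, Nazarov and Sodin [KNS] found an analytic approach. It gives redundant formulas for nodes of supercritical density. For uniqueness at critical density see Lysen [Lys], and for uniqueness pairs of other unitary transforms see Szehr [Sze].

On hyperbolic spaces the transform is not self-dual, and the modular constructions are not available. I know of no earlier formula of this type there, apart from radial functions in dimension 3, where the transform reduces to the sine transform.

**0.2. Results.** Fix $k>0$ and $a\ge 2k^2bc$. Consider the operator
$$L=-D+a-k^2x .$$
Let $\psi$ be the solution of $L\psi=0$ that is analytic at $0$ and has $\psi(0)=1$. It is a confluent Heun function. Let $x_1<x_2<\dots$ be its positive zeros, and put $\Psi=\widehat\psi$. *Our nodes are the zeros of $\psi$ and the zeros of $\Psi$.*

Write $L^2=L^2(\mathbb R_+,\rho\,dx)$. Let $\mathcal H$ be the Hilbert space with norm
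$$\|f\|_{\mathcal H}^2=\int_0^\infty\bigl(p|f'|^2+(1+x)|f|^2\bigr)\rho\,dx .$$
Let $\mathcal E$ be the space of those $f\in L^2$ that are continuous on $(0,\infty)$ and have $\widehat f$ holomorphic in the strip $\Pi=\{|\operatorname{Im}s|<1/2\}$. Convergence in $\mathcal E$ means convergence in $L^2$ together with locally uniform convergence of $f$ and of $\widehat f$. This space is complete.

**Theorem A.** a) *$\Psi$ extends to an even entire function. Its zeros in the strip $|\operatorname{Im}s|\le1$ are real, simple and nonzero. If $s_1<s_2<\dots$ are the positive ones, then*
$$\sqrt{x_n}=\frac{\pi n}{2k}+O(1),\qquad \#\{s_n\le T\}=\frac{2T}{\pi}\log\frac{2T}{ek}+O(1). \tag{0.1}$$

b) *If $f\in\mathcal H$ and $f(x_n)=\widehat f(s_n)=0$ for all $n\ge1$, then $f=0$.*

c) *Put $s_0=0$. There are functions $\xi_n$ $(n\ge1)$ and $\eta_n$ $(n\ge0)$ in $\mathcal E$ with*
$$\xi_n(x_l)=\delta_{nl},\qquad \widehat\xi_n(s_l)=0,\qquad \eta_n(x_l)=0,\qquad \widehat\eta_n(s_l)=\delta_{nl}, \tag{0.2}$$
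*such that every $f\in\mathcal H$ has the expansion, convergent in $\mathcal E$,*
$$f=\sum_{n\ge1}f(x_n)\,\xi_n+\sum_{n\ge0}\widehat f(s_n)\,\eta_n . \tag{0.3}$$

**Remark.** Put $x=\sinh^2(t/2)$. By (0.1), the number of nodes with $t\le R$ plus the number of nodes with $s\le T$ is at least $RT/\pi-O(1)$. It equals $RT/\pi+O(1)$ when $ke^{R/2}=2T$. Since $RT/\pi$ is the phase volume, the nodes are critical in the sense of Kulikov's inequality for the Fourier transform [Kul].

Now let $X$ be the hyperbolic space of dimension $N\ge2$ over $\mathbb R,\mathbb C,\mathbb H$ or $\mathbb O$ (with $N=2$ for $\mathbb O$). Normalize its minimal sectional curvature to be $-1$. Let $(t,\omega)$ be geodesic polar coordinates, where $\omega$ lies on the unit sphere $\Sigma$, and let $x=\sinh^2(t/2)$. With $d\omega$ the probability measure, the volume is proportional to $dz=\rho\,dx\,d\omega$. Here
$$(b,c)=\Bigl(\frac{N-1}2,\frac12\Bigr)\ \text{ over }\mathbb R,\qquad (b,c)=\Bigl(\frac{(N+1)r}4-\frac12,\ \frac{(N-1)r}4+\frac12\Bigr)\ \text{ otherwise},$$
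and $r=2,4,8$ is the real dimension of the algebra. In all cases $b,c\ge1/2$.

The Helgason transform is
$$\widetilde f(s,\omega)=\frac1{\Gamma(b+c)}\int_X f(z)\,e^{(b-is)\langle z,\omega\rangle}dz,$$
where $\langle z,\omega\rangle$ is the horocycle bracket. Let $\mathcal H(X)$ be the space with squared norm $\int(|\nabla f|^2+(1+x)|f|^2)\,dz$. Let $\mathcal H^\infty(X)$ consist of the functions that remain in $\mathcal H(X)$ under all powers of the Laplacian of $\Sigma$. It contains $C_c^\infty(X)$.

**Theorem B.** *Take the nodes of Theorem A for these $b,c$.*

a) *If $f\in\mathcal H(X)$ vanishes on the spheres $x=x_n$ and $\widetilde f(s_n,\cdot)=0$ for all $n\ge1$, then $f=0$.*

b) *There are continuous operators $\mathsf A_n,\mathsf B_n:C^\infty(\Sigma)\to L^2(X)$ such that every $f\in\mathcal H^\infty(X)$ has the expansion, convergent in $L^2(X)$,*
$$f=\frac{\psi}{\Psi(0)}\int_\Sigma\widetilde f(0,\omega)\,d\omega+\sum_{n\ge1}\mathsf A_n\,f(x_n,\cdot)+\sum_{n\ge1}\mathsf B_n\,\widetilde f(s_n,\cdot).$$

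**0.3. Contents.** §1 contains preliminaries. In §2 we locate the zeros of $\Psi$.

In §3 we show that the quadratic form of $L$ is nonnegative when $f$ vanishes at all $x_n$, and nonpositive when $\widehat f$ vanishes at all $s_n$. The idea of opposing two such inequalities comes from [KNS], where both are Wirtinger inequalities. Here the second one concerns a nonlocal operator and comes from an exact identity, Theorem 3.2.

In §4 we construct the interpolating functions. In §5 we prove Theorem B. As in [Sto], spherical harmonics reduce it to radial problems with shifted parameters. The new point is a comparison of these problems which keeps the nodes fixed.

**0.4. Notation.** The norm and scalar product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We put $\mathcal C=C_c^\infty[0,\infty)$ and $\nu=b+c-1/2$. Integrals in $s$ are over $\mathbb R$ unless indicated. We write $g_\pm(s)=g(s\pm i/2)$ and $\Gamma(u\pm v)=\Gamma(u+v)\Gamma(u-v)$. Constants $C$ may depend on $a,b,c,k$.

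## §1. Preliminaries

**1.1. Plancherel formula.** Put
$$m(s)=\frac{\Gamma(b\pm is)\Gamma(c\pm is)}{4\pi\,\Gamma(\pm2is)},\qquad w(s)=\frac{\Gamma(b+\frac12\pm is)\Gamma(c+\frac12\pm is)}{4\pi\,\Gamma(1\pm2is)} .$$
We use two standard facts [Koo, §2].

- The index transform is unitary from $L^2$ onto the even part of $L^2(\mathbb R,m\,ds)$.
- It maps $\mathcal C$ onto the even Paley–Wiener functions, that is, onto the Fourier transforms of even functions in $C_c^\infty(\mathbb R)$.

Let $H^1$ be the space with squared norm $\int(p|f'|^2+|f|^2)\rho\,dx$. The space $\mathcal C$ is dense in $H^1$ and in $\mathcal H$. Hence $f\in H^1$ if and only if $\int(1+s^2)|\widehat f|^2m\,ds<\infty$, and in that case
$$\int p|f'|^2\rho\,dx=\int(s^2+b^2)|\widehat f|^2m\,ds .$$

The function $w$ is holomorphic and of polynomial growth in $\overline\Pi$. On the real line, $w\asymp(1+s^2)^\nu$. Also $m\asymp|s|^{2\nu}$ for $|s|\ge1$.

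**1.2. Multiplication by $x$.** Put
$$B(s)=\frac{(b-is)(c-is)}{(-2is)(1-2is)},\qquad d(s)=B(s)+B(-s)=\frac12-\frac{(2b-1)(2c-1)}{2(4s^2+1)} .$$
By [Ner, Theorem 2.1], for $f\in\mathcal C$ and $g=\widehat f$,
$$\widehat{xf}(s)=B(s)g(s+i)+B(-s)g(s-i)-d(s)g(s). \tag{1.1}$$
Consequently
$$\widehat{Lf}(s)=V(s)g(s)-k^2\bigl(B(s)g(s+i)+B(-s)g(s-i)\bigr), \tag{1.2}$$
where $V(s)=s^2+a+k^2d(s)$. On $\mathbb R$ we have $d\ge\min(\frac12,\,b+c-2bc)$, so our choice of $a$ gives $V>0$ there. The functional equation of $\Gamma$ gives
$$m(s)B(\pm s)=w(s\pm i/2). \tag{1.3}$$

**1.3. The image of $\mathcal H$.** Let $\mathcal A$ be the space of even functions $g$ such that $(1+s^2)^{\nu/2}g$ lies in the Hardy space $H^2(\Pi)$ and
$$\|g\|_{\mathcal A}^2=\int(1+s^2)|g|^2m\,ds+\int|g_+|^2w\,ds<\infty .$$

**Lemma 1.1.** *The index transform is an isomorphism $\mathcal H\to\mathcal A$. For $g=\widehat f$,*
$$\int x|f|^2\rho\,dx=2\int|g_+|^2w\,ds-\int d\,|g|^2m\,ds . \tag{1.4}$$

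**Proof.** Let $f\in\mathcal C$. Multiply (1.1) by $m(s)\overline{g(\bar s)}$, integrate, and use (1.3). Shifting the two contours by $\mp i/2$ gives (1.4). Since $d$ is bounded, the two norms are equivalent on $\mathcal C$.

It remains to see that Paley–Wiener functions are dense in $\mathcal A$. For this, multiply $g$ by $e^{-\varepsilon s^2}$ and then cut off the Fourier transform of the product smoothly. ∎

In particular, $\mathcal H$ embeds continuously in $\mathcal E$. The quadratic form of $L$ on $\mathcal H$ is
$$Q(f)=\int\bigl(p|f'|^2+(a-b^2-k^2x)|f|^2\bigr)\rho\,dx=\int V|g|^2m\,ds-2k^2\int|g_+|^2w\,ds . \tag{1.5}$$

## §2. The function $\psi$ and its transform

**2.1. Behavior of $\psi$.** Put $x=\sinh^2(t/2)$, $y=e^{t/2}$ and $J=\rho\sqrt p$, so that $\rho\,dx=J\,dt$. Multiplication by $\sqrt J$ turns $D$ into $\partial_t^2-U$, where
$$U=\frac{(b+c-1)^2-\frac14}{4\sinh^2(t/2)}-\frac{(b-c)^2-\frac14}{4\cosh^2(t/2)}=\sum_{l\ge1}U_l\,y^{-2l},\qquad U_l=O(l).$$
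Thus $\sqrt J\psi$ is annihilated by $(y\partial_y)^2+k^2y^2$ plus a power series in $y^{-2}$. By the theory of irregular singular points [Olv, Ch. 7],
$$\sqrt J\,\psi=y^{-1/2}\bigl(A(y)e^{-iky}+\overline{A(y)}e^{iky}\bigr). \tag{2.1}$$
Here $A$ has a termwise differentiable asymptotic expansion in $1/y$, and $A(\infty)\ne0$.

It follows that $\psi\in L^2$ and $\psi\notin\mathcal H$. The zeros satisfy $y_n=\pi n/k+\mathrm{const}+o(1)$, which gives the first half of (0.1).

**Lemma 2.1.** *Let $f\in L^2$ and $R>0$. If $\langle f,L\varphi\rangle=0$ for all $\varphi\in\mathcal C$ supported in $[0,R)$, then $f$ is a multiple of $\psi$ on $(0,R)$.*

**Proof.** On $(0,R)$ the function $f$ is a classical solution, so $p\rho(f'\psi-f\psi')$ is constant. Take $\varphi=\chi\psi$, with $\chi=1$ near $0$. By Green's formula, this constant equals $\pm\langle f,L\varphi\rangle=0$. ∎

**2.2. Behavior of $\Psi$.**

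**Lemma 2.2.** *$\Psi$ extends to an even entire function, real on $\mathbb R$, and*
$$k^2\bigl(B(s)\Psi(s+i)+B(-s)\Psi(s-i)\bigr)=V(s)\Psi(s). \tag{2.2}$$
*There are $C_0>0$ and $\Theta_0\in\mathbb R$ such that, for $s=\sigma+i\tau$ with $\sigma\to+\infty$ and $|\tau|\le2$,*
$$\Psi(s)=C_0\,s^{-\nu-1}\bigl(\cos\Theta(s)+O(\sigma^{2|\tau|-1})\bigr),\qquad \Theta(s)=2s\log\frac{2s}{ek}+\Theta_0 . \tag{2.3}$$

**Proof.** Let $\chi\in\mathcal C$ equal $1$ near $0$, and put $\chi_R(x)=\chi(x/R)$. The function $v=\sqrt J\phi_s$ satisfies $\partial_t^2v=(U-s^2)v$. So for $s$ in a compact set, all derivatives $(y\partial_y)^jv$ are $O(y^M)$, with $M$ independent of $j$.

Insert (2.1) in the definition of the transform and integrate $e^{\pm iky}$ by parts repeatedly. This shows that $\widehat{\chi_R\psi}$ converges locally uniformly in $\mathbb C$ as $R\to\infty$. It also shows that the transform of $L(\chi_R\psi)$, a function supported where $x\asymp R$, tends to $0$. Now (1.2) gives (2.2).

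For $\sigma\ge1$ and $|\tau|\le2$, the connection formula for ${}_2F_1$ reads
$$\frac{\sqrt J\phi_s}{\Gamma(b+c)}=\sum_\pm \mathbf c(\pm s)\,y^{\pm2is}\sum_{j\ge0}\alpha_j(\pm s)y^{-2j},$$
$$\mathbf c(s)=\frac{2^{-2is}\,\Gamma(2is)}{\Gamma(b+is)\Gamma(c+is)}=\frac{(is)^{-\nu}}{2\sqrt\pi}\bigl(1+O(1/s)\bigr).$$
Here $\alpha_0=1$ and $j(j-2is)\alpha_j(s)=\sum_{l=1}^jU_l\alpha_{j-l}(s)$. Since $|j\mp2is|\ge j/3$, induction gives $|\alpha_j(\pm s)|\le C2^j$ uniformly in $s$.

Subtract from $\psi$ a function of $\mathcal C$ that agrees with it for $y\le2$. This changes $\Psi$ by $O(\sigma^{-\infty})$. What remains is a sum of four oscillatory integrals
$$\mathbf c(\pm s)\int y^{\pm2is-3/2}\,e^{\pm' iky}\,\mathbf a(y,s)\,dy .$$
The amplitudes $\mathbf a$ are supported in $y\ge2$ and are symbols of order $0$, uniformly in $s$. They equal $2A(\infty)+O(1/y)$ or its conjugate.

When the two signs agree, there is no stationary point and the integral is $O(\sigma^{-\infty})$. When they differ, there is one nondegenerate stationary point, $y=2\sigma/k$. The regions $y\le\sigma/k$ and $y\ge4\sigma/k$ are negligible by integration by parts. Stationary phase then gives the two terms
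$$\tfrac12C_0\,\sigma^{-\nu-1}(2\sigma/k)^{\mp2\tau}e^{\pm i\Theta(\sigma)}\bigl(1+O(1/\sigma)\bigr).$$
Their sum is (2.3). ∎

**2.3. Zeros of $\Psi$.** The use of a difference equation to prove that zeros are real goes back to Pólya's treatment of the Macdonald function [Pol]. Put $E(s)=B(s)\Psi(s+i)$. For real $s\neq0$, equation (2.2) says
$$2k^2\operatorname{Re}E(s)=V(s)\Psi(s). \tag{2.4}$$

**Proposition 2.3.** *All zeros of $\Psi$ in the strip $|\operatorname{Im}s|\le1$ are real, simple and nonzero. At each of them, $\operatorname{Im}E/\Psi'>0$.*

**Proof.** First we show that $\Psi(\sigma+i)\ne0$ for real $\sigma\ne0$. Suppose the contrary. Then $\Psi(\sigma)=0$ by (2.4). The function $B$ has no zeros or poles off the imaginary axis, so (2.2) forces $\Psi$ to vanish on $\pm\sigma+i\mathbb Z$. Therefore
$$G(s)=\frac{\Psi(s)}{\cosh2\pi s-\cosh2\pi\sigma}$$
is an even entire solution of (2.2). It decays exponentially in $|\operatorname{Im}s|\le2$.

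By Lemma 1.1, $G=\widehat f$ for some $f\in\mathcal H$. Formulas (1.2), (1.3) and a shift of contours give $\langle f,L\varphi\rangle=0$ for all $\varphi\in\mathcal C$. By Lemma 2.1, $f$ is a nonzero multiple of $\psi$. This contradicts $\psi\notin\mathcal H$.

Now we count zeros. Take a large $T$ with $\Theta(T)\in2\pi\mathbb Z$. By (2.3), $\arg\Psi=o(1)$ on the segment $[T-i,T+i]$. Let $2n$ be the number of zeros, with multiplicity, in the open rectangle $|\sigma|<T$, $|\tau|<1$. Let $j\ge0$ be the order of vanishing at $\pm i$.

Indent the boundary inward at $\pm i$. By symmetry, $\arg\Psi$ increases by $\pi n$ along each quarter of this contour. The small arc in the first quadrant contributes $-j\pi/2$ in the limit. So as $\sigma$ runs from $0+$ to $T$, the continuous argument of $\Psi(\sigma+i)$ runs from $\pi n+j\pi/2$ to $o(1)$. Meanwhile
$$\arg B(\sigma)=\frac\pi2-\arctan\frac\sigma b-\arctan\frac\sigma c+\arctan2\sigma$$
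runs from $\pi/2$ to $o(1)$.

Hence $\arg E$ passes through the $n$ levels $\pi/2+\pi l$, $0\le l<n$, and through at least one more such level if $j>0$. By (2.4), every passage is a zero of $\Psi$ in $(0,T)$. These zeros and their negatives already exhaust the number $2n$. So $j=0$, there are no other zeros, and all the zeros are simple.

Each level is therefore met exactly once, and it is crossed downward. At a crossing,
$$(\arg E)'=-\frac{\operatorname{Re}E'}{\operatorname{Im}E}=-\frac{V\Psi'}{2k^2\operatorname{Im}E}.$$
This number is nonzero, hence negative. The claim for negative zeros follows by symmetry. ∎

By (2.3) and Rouché's theorem, there is exactly one zero near each large solution of $\cos\Theta=0$. This completes the proof of Theorem A(a).

We record some consequences of (2.3) and Proposition 2.3. The bounds for $\Psi'$ use Cauchy's estimate on circles of radius $1/\log\sigma$. On the real line,
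$$w|\Psi_+|^2\asymp1,\qquad m\Psi^2\le\frac C{1+s^2},\qquad |\Psi'|\le C(1+|s|)^{-\nu}. \tag{2.5}$$
Also $|\Psi'(s_n)|\asymp s_n^{-\nu-1}\log(2+s_n)$. Define the positive weights
$$\lambda_n=4\pi k^2\,\frac{m(s_n)\operatorname{Im}E(s_n)}{\Psi'(s_n)}\asymp\frac{s_n^{2\nu+2}}{\log(2+s_n)} . \tag{2.6}$$

Call a vertical segment across $\overline\Pi$ *good* if its abscissa $\sigma$ is large and $\Theta(|\sigma|)\in\pi\mathbb Z$. On good segments $|\Psi|\ge C^{-1}|\sigma|^{-\nu-1}$, and the distance to the zeros is at least $1/(C\log|\sigma|)$.

## §3. Two inequalities for the form $Q$

**3.1. The differential side.** Let $\mathcal H_0$ be the space of $f\in\mathcal H$ vanishing at all $x_n$.

**Lemma 3.1.** *$Q\ge0$ on $\mathcal H_0$.*

**Proof.** The functions in $\mathcal C$ that vanish near all $x_n$ are dense in $\mathcal H_0$. For them, integration by parts gives Jacobi's identity $Q(f)=\int p\,\psi^2|(f/\psi)'|^2\rho\,dx$. ∎

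**3.2. The difference side.** For $f\in\mathcal H$ put $g=\widehat f$ and $h=g/\Psi$. Define
$$\mathcal K(f)=\sum_{n\ge1}\lambda_n|g(s_n)|^2,\qquad \mathcal B(f)=k^2\int w\,|\Psi_+|^2\,|h_+-h_-|^2\,ds .$$

**Theorem 3.2.** *The forms $\mathcal K$ and $\mathcal B$ are bounded on $\mathcal H$, and*
$$Q=\mathcal K-\mathcal B. \tag{3.1}$$

**Proof.** We have $\mathcal B(f)\le4k^2\int|g_+|^2w\,ds$, so $\mathcal B$ is bounded. It is thus enough to prove (3.1) on $\mathcal C$. All three forms are real, so we may take $f$ real.

Then $g_-=\overline{g_+}$ and $\Psi_-=\overline{\Psi_+}$ on $\mathbb R$, and
$$|\Psi_+|^2|h_+-h_-|^2=2|g_+|^2-2\operatorname{Re}\Bigl(\frac{\Psi_+}{\Psi_-}\,g_-^2\Bigr).$$
Use (1.3) and move the contour to the real axis through good segments:
$$\int w\,\frac{\Psi_+}{\Psi_-}\,g_-^2\,ds=\int_{\mathbb R-i/2}\frac{mE}{\Psi}\,g^2ds=\mathrm{p.v.}\!\int\frac{mE}{\Psi}\,g^2ds+\pi i\sum_{s=\pm s_n}\frac{mE}{\Psi'}\,g^2 .$$
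By (2.4) and (2.6), the real part of this expression, multiplied by $2k^2$, equals $\int Vg^2m\,ds-\mathcal K(f)$. Hence
$$\mathcal B(f)=2k^2\int|g_+|^2w\,ds-\int Vg^2m\,ds+\mathcal K(f).$$
By (1.5), this is (3.1). ∎

**3.3. An a priori estimate.** Put
$$Pf=f-\frac{\widehat f(0)}{\Psi(0)}\,\psi,\qquad [f]=\bigl(\mathcal K(f)+\mathcal B(f)\bigr)^{1/2}.$$

**Lemma 3.3.** *The map $P:\mathcal H\to\mathcal E$ is continuous with respect to the seminorm $[\,\cdot\,]$.*

**Proof.** By density we may take $f\in\mathcal C$. Put $s_{-n}=-s_n$. For $n\ne0$, the residue of $h$ at $s_n$ is $r_n=g(s_n)/\Psi'(s_n)$. By (2.6),
$$\mathcal K(f)\asymp\sum_{n\neq0}|r_n|^2\log(2+|s_n|).$$
Let $R_j$ be the sum of $|r_n|$ over $s_n\in[j,j+1)$. This sum has $O(\log(2+|j|))$ terms, so $\sum_jR_j^2\le C[f]^2$.

We separate the poles of $h$:
$$h_1(s)=\sum_{n\ne0}r_n\frac{e^{-(s-s_n)^2}}{s-s_n},\qquad h_2=h-h_1 .$$
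By (2.5), for real $s$ both $|h_1(s\pm i/2)|$ and $\sqrt m\,|\Psi h_1|(s)$ are at most $C\sum_jR_je^{-|s-j|}$. So their norms in $L^2(\mathbb R)$ are at most $C[f]$. The same bound holds for $|h_1(0)|$, and for $|\Psi h_1|$ on any fixed compact subset of $\Pi$.

Since $w|\Psi_+|^2\asymp1$, we obtain
$$\|(h_2)_+-(h_2)_-\|_{L^2(\mathbb R)}\le C[f].$$
The function $h_2$ is holomorphic in $\overline\Pi$. It decreases rapidly there, by the maximum principle between consecutive good segments. So we may apply the ordinary Fourier transform. For $|\tau|\le\tau_0<1/2$ we have $|u|e^{|\tau u|}\le C_{\tau_0}|2\sinh(u/2)|$. Therefore
$$\|h_2'\|_{L^2(\mathbb R+i\tau)}\le C_{\tau_0}[f].$$

This bounds $h_2-h_2(0)$ on compact subsets of $\Pi$. By (2.5) and Hardy's inequality,
$$\int m\Psi^2|h_2-h_2(0)|^2ds\le C\int|h_2'|^2ds\le C[f]^2 .$$
Since $\widehat{Pf}=\Psi\cdot(h-h(0))$, we have now bounded $\|Pf\|$, and also $\widehat{Pf}$ on compact subsets of $\Pi$.

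Finally, for $\varphi\in\mathcal C$, Theorem 3.2 gives
$$|\langle Pf,L\varphi\rangle|=|Q(f,\varphi)|\le[f]\,[\varphi]\le C[f]\,\|\varphi\|_{\mathcal H}.$$
So $LPf$ is bounded in $H^{-1}_{\rm loc}(0,\infty)$ in terms of $[f]$. By interior regularity, $Pf$ is bounded in $H^1_{\rm loc}(0,\infty)$, and hence locally uniformly. ∎

**3.4. Uniqueness.** Lemma 3.1 and Theorem 3.2 give $\mathcal B\le\mathcal K$ on $\mathcal H_0$. Thus
$$[f]^2\le2\mathcal K(f),\qquad f\in\mathcal H_0 . \tag{3.2}$$
If moreover all $\widehat f(s_n)$, $n\ge1$, vanish, then $Pf=0$ by Lemma 3.3. Since $\psi\notin\mathcal H$, it follows that $f=0$. This proves Theorem A(b).

**Remark.** The function $\psi$ itself shows that uniqueness fails in $L^2$. For a similar failure at the nodes $\sqrt n$ see [BS].

## §4. The interpolation formula

**4.1. Independence of the nodes.** Let $\ell^2_\lambda$ be the space of sequences with squared norm $\sum_{n\ge1}\lambda_n|v_n|^2$. By Theorem 3.2, the map $Sf=(\widehat f(s_n))_{n\ge1}$ is bounded from $\mathcal H$ to $\ell^2_\lambda$.

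**Proposition 4.1.** *$S\mathcal H_0$ is dense in $\ell^2_\lambda$.*

**Proof.** Let $v$ be orthogonal to $S\mathcal H_0$. We may take $v$, and all functions below, to be real. The functional $\mu(f)=\sum\lambda_nv_n\widehat f(s_n)$ is continuous on $\mathcal H$ and vanishes on $\mathcal H_0$.

*Step 1: a solution of $Lq=\mu$.* Using Lemma 1.1, define $q_n\in\mathcal H$ by
$$\widehat q_n(s)=\frac{2\pi\sinh2\pi s_n}{\Psi'(s_n)}\cdot\frac{\Psi(s)}{\cosh2\pi s-\cosh2\pi s_n}.$$
Then $\widehat q_n(s_l)=\delta_{nl}$ for $l\ge1$. Also $\mathcal B(q_n)=0$, because $\widehat q_n/\Psi$ has period $i$.

By Lemma 3.3, the series $q=\sum v_nPq_n$ converges in $\mathcal E$. Its sum satisfies $\widehat q(s_n)=v_n$. By (3.1),
$$\langle q,L\varphi\rangle=\mu(\varphi),\qquad\varphi\in\mathcal C .$$

Since $\mu$ vanishes on $\mathcal H_0$, we have $Lq=0$ between the nodes. By Lemma 2.1, $q$ is a multiple of $\psi$ on $(0,x_1)$. By continuity $q(x_1)=0$, so $q$ is a multiple of $\psi$ on $(x_1,x_2)$, and so on. In particular, $q$ vanishes at every $x_n$.

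On each of these intervals, $\int p\,q'^2\rho\,dx=\int(k^2x+b^2-a)q^2\rho\,dx$. The ratios $x_{n+1}/x_n$ are bounded, so
$$\int_0^\infty\frac{p\,q'^2}{1+x}\,\rho\,dx\le C\|q\|^2 . \tag{4.1}$$

*Step 2: two regularizations.* For small $\varepsilon>0$ put
$$\chi=\frac1{1+\varepsilon k^2x},\qquad q_\varepsilon=\bigl(1+\varepsilon(a-D)\bigr)^{-1}q,\qquad u=\chi q-q_\varepsilon .$$
Then $\sqrt p\,|\chi'|\le\chi$. By (4.1), $\chi q\in\mathcal H_0$, and so $u\in H^1$. We claim that $u$ lies in $\mathcal H$ and stays bounded there as $\varepsilon\to0$.

For $\varphi\in\mathcal C$ we have $\chi\cdot(1+\varepsilon(a-D))\varphi-\varphi=\varepsilon\chi L\varphi$. Hence
$$\int\bigl(pu'\varphi'+(\varepsilon^{-1}+a-b^2)u\varphi\bigr)\rho\,dx=\langle q,\chi L\varphi\rangle=\mu(\chi\varphi)+\int p\chi'(q\varphi'-q'\varphi)\rho\,dx .$$
By (4.1), the right side is at most $C\|\chi\varphi\|_{\mathcal H}$, with $C$ independent of $\varepsilon$. Multiplication by $\chi$ maps $H^1$ continuously into $\mathcal H$. So this bound for the left side extends to all $\varphi\in H^1$.

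Take $\varphi=\beta u$, where $\beta=\min(1/\chi,M)$ and $M\ge1$. Put
$$I=\int\beta\,(pu'^2+\varepsilon^{-1}u^2)\rho\,dx .$$
Since $\sqrt p\,|\beta'|\le\beta$, the left side is at least $I/2$ for small $\varepsilon$. Since $\chi\beta\le1\le\beta$ and $(1+x)\chi\le1/(\varepsilon k^2)$, we have $\|\chi\beta u\|_{\mathcal H}^2\le CI$. Thus $I\le C$. Letting $M\to\infty$ proves the claim.

*Step 3: conclusion.* As $\varepsilon\to0$, the function $u$ tends to $0$ in $L^2$. By Step 2, it tends to $0$ weakly in $\mathcal H$, so $\mu(u)\to0$. On the other hand, $\mu(\chi q)=0$, and therefore
$$-\mu(u)=\mu(q_\varepsilon)=\sum_{n\geq1}\frac{\lambda_nv_n^2}{1+\varepsilon(a+s_n^2)}\longrightarrow\sum_{n\geq1}\lambda_nv_n^2 .$$
Hence $v=0$. ∎

**4.2. Proof of Theorem A(c).** By (3.2), Lemma 3.3 and Proposition 4.1, there is a unique continuous operator $R:\ell^2_\lambda\to\mathcal E$ with $RS=P$ on $\mathcal H_0$. By continuity, for all $v$ and all $l\ge1$,
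$$(Rv)(x_l)=0,\qquad\widehat{Rv}(s_l)=v_l,\qquad\widehat{Rv}(0)=0. \tag{4.2}$$

Let $\varphi_n$ be the translates to the points $y_n$ of one smooth bump in the variable $y$. Choose the bump so that $\varphi_n(x_n)=1$ and the supports are disjoint and lie in $x>0$. On the union of the supports, $\|f\|^2_{\mathcal H}$ is comparable with $\int(|\partial_yf|^2+|f|^2)y^{4b+1}dy$. So by the one-dimensional Sobolev inequality, $\sum f(x_n)\varphi_n$ converges in $\mathcal H$, and its partial sums have norm at most $C\|f\|_{\mathcal H}$.

Let $\delta_n$ be the coordinate sequences. For $n\ge1$ put
$$\xi_n=P\varphi_n-RS\varphi_n,\qquad\eta_n=R\delta_n,\qquad\eta_0=\psi/\Psi(0).$$
Then (0.2) follows from (4.2). Applying $P=RS$ to $f-\sum f(x_n)\varphi_n\in\mathcal H_0$ gives (0.3). ∎

**Remark.** The interpolation is free. If $\sum n^{4b+1}|u_n|^2+\sum\lambda_n|v_n|^2<\infty$, then $\sum u_n\xi_n+\sum v_n\eta_n$ converges in $\mathcal E$, and its sum takes the prescribed values $u_n,v_n$ at the nodes.

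## §5. Hyperbolic spaces

**5.1. Separation of variables.** We use the formula for the Poisson transform of a spherical harmonic [Hel, Ch. III, §11], [Koo, §8]. The space $L^2(\Sigma)$ has an orthonormal basis of spherical harmonics $Y$ with the following property. To each $Y$ there correspond integers $j\ge l\ge0$, with $j+l=\deg Y$, such that for $z=(t,\omega)$,
$$\int_\Sigma e^{(b-is)\langle z,\omega'\rangle}Y(\omega')\,d\omega'=\frac{(b-is)_j(c-is)_l}{(b+c)_{j+l}}\,x^{\frac{j+l}2}(1+x)^{\frac{j-l}2}\,\phi^*_s(x)\,Y(\omega).$$
A star marks objects built from the parameters $b^*=b+j$, $c^*=c+l$, with the same $a$ and $k$. Over $\mathbb R$ we have $l=0$.

For $f\in\mathcal H(X)$ write $f=\sum f_Y(x)Y$ and $\widetilde f=\sum\widetilde f_Y(s)Y$. Put
$$f_Y=x^{\frac{j+l}2}(1+x)^{\frac{j-l}2}F,$$
and let $g$ be the index transform of $F$ with parameters $b^*,c^*$. Then
$$\widetilde f_Y=(b-is)_j(c-is)_l\,g,\qquad|\widetilde f_Y|^2m=|g|^2m^*,\qquad|f_Y|^2\rho=|F|^2\rho^* .$$

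The Helgason transform turns the Laplacian of $X$ into multiplication by $-(s^2+b^2)$. So the expansion of $f$ is orthogonal in $\mathcal H(X)$, we have $F\in\mathcal H^*$, and
$$Q^*(F)=\int_X\bigl(|\nabla(f_YY)|^2+(a-b^2-k^2x)|f_YY|^2\bigr)dz\ \ge\ Q(f_Y). \tag{5.1}$$
The inequality comes from dropping the angular part of the gradient.

By Lemma 1.1, each $\widetilde f_Y$ is continuous. The hypothesis of Theorem B(a) means that $f_Y(x_n)=\widetilde f_Y(s_n)=0$ for all $Y$ and all $n\ge1$. For constant $Y$ we use Theorem A. From now on $j\ge1$, and constants do not depend on $Y$.

**5.2. Comparison of parameters.** For $\alpha>0$ put
$$\gamma_\alpha(s)=2\,\frac{\Gamma\bigl(\frac{\alpha+2}2\pm\frac{is}2\bigr)}{\Gamma\bigl(\frac{\alpha+1}2\pm\frac{is}2\bigr)} .$$
This function is even and positive on $\mathbb R$. In $\overline\Pi$ it is holomorphic and has modulus $\asymp1+|s|$. For real $s$,
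$$|\gamma_\alpha(s\pm i/2)|^2=(\alpha+\tfrac12)^2+s^2. \tag{5.2}$$

**Lemma 5.1.** *For real $s$,*
$$\alpha^2+\alpha+s^2\le\gamma_\alpha(s)^2\le(\alpha+1)^2+s^2 .$$

**Proof.** For $z=s\pm i/2$ we have
$$|\alpha^2+\alpha+z^2|\le(\alpha+\tfrac12)^2+s^2\le|(\alpha+1)^2+z^2| .$$
Apply the Phragmén–Lindelöf principle in $\Pi$ to the bounded holomorphic functions $(\alpha^2+\alpha+z^2)/\gamma_\alpha^2$ and $\gamma_\alpha^2/((\alpha+1)^2+z^2)$. ∎

Let $\gamma=\prod\gamma_\alpha$, where $\alpha$ runs over $b,\dots,b+j-1$ and $c,\dots,c+l-1$. Over the same set,
$$m^*/m=\prod(\alpha^2+s^2),\qquad w^*/w=\prod\bigl((\alpha+\tfrac12)^2+s^2\bigr)=|\gamma_+|^2 .$$
Put $\theta=\gamma^2m/m^*$. Lemma 5.1 gives
$$1+\frac b{b^2+s^2}\le\theta(s)\le(1+2j)^4. \tag{5.3}$$
For the lower bound we keep only the factor $\alpha=b$. For the upper bound the product telescopes, and $b,c\ge1/2$.

Define $S_Yf_Y=\bigl(\theta(s_n)^{1/2}\,\widetilde f_Y(s_n)\bigr)_{n\ge1}$.

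**Proposition 5.2.** a) *$\|S_Yf_Y\|_{\ell^2_\lambda}\le Cj^2\|f_YY\|_{\mathcal H(X)}$.*

b) *If $f_Y$ vanishes at all $x_n$, then $\|f_Y\|\le C\|S_Yf_Y\|_{\ell^2_\lambda}$.*

**Proof.** Since $g\in\mathcal A^*$, we have $\gamma g\in\mathcal A$. By Lemma 1.1, $\gamma g=\widehat\Phi$ for some $\Phi\in\mathcal H$. By construction,
$$\mathcal K(\Phi)=\|S_Yf_Y\|_{\ell^2_\lambda}^2,\qquad|\widehat\Phi|^2m=\theta|g|^2m^*,\qquad|\widehat\Phi_+|^2w=|g_+|^2w^* .$$
Since $b,c\ge1/2$, we also have $d^*\le d\le1/2$ on $\mathbb R$. Hence $V^*\le V$.

a) Formula (1.4) for the starred parameters, with $d^*\le 1/2$, gives $\int|g_+|^2w^*ds\le\|f_YY\|^2_{\mathcal H(X)}$. With (5.3) we obtain
$$\mathcal K(\Phi)\le C\|\widehat\Phi\|^2_{\mathcal A}\le Cj^4\|f_YY\|^2_{\mathcal H(X)} .$$

b) Write (1.5) for $Q(\Phi)$ and for $Q^*(F)$. The nonlocal terms coincide, so
$$Q(\Phi)-Q^*(F)=\int(\theta V-V^*)|g|^2m^*ds\ge\int\frac{b\,V}{b^2+s^2}\,|g|^2m^*ds\ge C^{-1}\|f_Y\|^2 .$$
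Here $Q^*(F)\ge0$ by (5.1) and Lemma 3.1. Also $Q(\Phi)\le\mathcal K(\Phi)$ by Theorem 3.2. ∎

**5.3. Proof of Theorem B.** Part a) follows from Theorem A(b) and Proposition 5.2(b).

For part b), restrict $S_Y$ to the functions vanishing at all $x_n$. By Proposition 5.2(b), it has a bounded inverse on its range there. Extend this inverse by continuity, and by zero on the orthogonal complement of the range. We get operators $R_Y:\ell^2_\lambda\to L^2$ whose norms are bounded uniformly in $Y$.

Take the bumps $\varphi_n$ of 4.2. Their supports stay away from the origin, and $\deg Y\le2j$. So $\sum f_Y(x_n)\varphi_nY$ converges in $\mathcal H(X)$, with partial sums of norm at most $Cj\|f_YY\|_{\mathcal H(X)}$. Applying $R_YS_Y=1$ to $f_Y-\sum f_Y(x_n)\varphi_n$ gives
$$f_Y=\sum_{n\ge1}f_Y(x_n)\,\xi_{n,Y}+\sum_{n\ge1}\widetilde f_Y(s_n)\,\eta_{n,Y}, \tag{5.4}$$
where
$$\xi_{n,Y}=\varphi_n-R_YS_Y\varphi_n,\qquad\eta_{n,Y}=\theta(s_n)^{1/2}R_Y\delta_n .$$
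Both series in (5.4) converge in $L^2$. By Proposition 5.2(a), their partial sums have norm at most $Cj^3\|f_YY\|_{\mathcal H(X)}$.

Define $\mathsf A_nY=\xi_{n,Y}Y$ and $\mathsf B_nY=\eta_{n,Y}Y$, using $\xi_n,\eta_n$ for constant $Y$. For fixed $n$, these norms grow polynomially in $j$. So both operators are continuous on $C^\infty(\Sigma)$.

Let $f\in\mathcal H^\infty(X)$. Then $\sum_Yj^M\|f_YY\|_{\mathcal H(X)}^2<\infty$ for every $M$. Hence $f(x_n,\cdot)$ and $\widetilde f(s_n,\cdot)$ are smooth, and dominated convergence allows us to sum (5.4) over $Y$. Adding (0.3) for the radial part gives the formula. ∎

**5.4. Comments.** For $b=1/4$, $c=3/4$, in the variable $\sqrt{1+x}$, the equation $L\psi=0$ is the prolate spheroidal equation. Connes and Moscovici [CM] found the counting law of the zeros of $\zeta$ in the spectrum of the prolate operator. In (0.1), a law of the same form governs the zeros of the transform of a single solution. The spheres have radii $2\log n+O(1)$, so both sets of nodes are distributed like those of [BRS].

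We do not prove that $\xi_n,\eta_n$ are Schwartz functions, as their Euclidean counterparts in [RV] are. Biorthogonality is asserted only in Theorem A. In Theorem B all harmonics share the same nodes, and we make no claim that the data are independent.
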